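\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Finite-Time Queue Peak Laws without Resource Pooling:\\
MaxWeight Attains the $n/\eps$ Scale under Dense Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

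\begin{abstract}
We study MaxWeight in an $n\times n$ input-queued switch whose $2n$ ports all carry load $1-\eps$. Traffic is Bernoulli, with rates that are uniform or, more generally, all of order $1/n$. Under uniform traffic every policy has total backlog of order at least $n/\eps$, and MaxWeight was known to reach this scale only when $\eps$ is smaller than about $n^{-4}$. We prove that, for every tie-breaking rule, its long-run mean backlog is at most $n/\eps+O(n^2\log(n/\eps))$. At load $1-1/n$ this improves $O(n^3)$ to $O(n^2\log n)$, which is optimal up to the logarithm. We then show that, when ties favor longer queues and then heavier ports, the backlog stays within a factor $O(\log^3(nT/\eps))$ of $n/\eps$ up to time $T$, with high probability, for \emph{all} $n$, $\eps$ and $T$. Outside a polylogarithmic window around $\eps=1/n$, every port peaks at $O(\eps^{-1}\log(nT/\eps))$, the scale of a single-server queue.

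Two mechanisms are responsible. When queues are long, a last-iterate inequality gives finite-time state-space collapse, in any generalized switch and for any number of bottlenecks. When queues are mostly empty, the arrivals of one slot destroy every Hall obstruction that could idle a nearly maximal port, unless the obstruction contains almost all ports on its side.
\end{abstract}

\section{Introduction}

In a large stochastic network many resources are close to saturation at once. The input-queued switch is the standard example. It has $n$ inputs, $n$ outputs and one queue for each pair, and it serves one matching per slot. If every port has load $1-\eps$, then each input behaves at best like a single-server queue, so the total backlog is of order at least $n/\eps$. Shah, Tsitsiklis and Zhong~\cite{STZ11} asked whether this scale can be attained. They singled out the case $\eps=1/n$, where the target is $n^2$.

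The question matters most for MaxWeight \cite{TE92,MMAW99}, which needs no knowledge of the traffic and on which much of scheduling theory is built. Here the gap has been wide, even for uniform traffic. The quadratic drift argument gives $O(n^2/\eps)$. Maguluri and Srikant \cite{MS16} proved that the answer is $\Theta(n/\eps)$ in heavy traffic, with error bounds that cover $\eps=n^{-\beta}$ for $\beta>4$; see also \cite{MBS18}. Progress at larger $\eps$ has come from other policies.

Liang, Tang and Xu \cite{LTX26} recently developed a finite-horizon theory for MaxWeight. They showed that the running maximum of the backlog grows like $\log T$ above a geometric threshold, and they lowered the threshold when there is a single bottleneck, a condition known as complete resource pooling (CRP). They left networks with several bottlenecks open. For the Bernoulli switch their threshold is $n^{5/2}/\eps$. This leaves a basic question: when all $2n$ constraints bind, how much backlog does MaxWeight really accumulate?

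\subsection{Our contributions}

We answer this question, up to logarithms, for \emph{dense} traffic, meaning that all rates are of order $1/n$. Uniform traffic is the main example.

\paragraph{The mean backlog of MaxWeight.}
For every tie-breaking rule,
\begin{equation}\label{eq:intro-mean}
\text{long-run mean total backlog}\;\le\;\frac n\eps+O\Big(n^2\log\frac n\eps\Big).
\end{equation}
Under uniform traffic, MaxWeight is therefore order-optimal whenever $\eps=O(1/(n\log n))$, and within a factor $O(\log n)$ of optimal at $\eps=1/n$.

\paragraph{A peak law at every load.}
Let $L=\log(nT/(\eps\delta))$. With a simple tie-breaking rule, and with probability at least $1-\delta$, the largest backlog of any port up to time $T$ is
\begin{equation}\label{eq:intro-peak}
O(L/\eps)\quad\text{if }\eps\lesssim 1/n\text{ or }\eps\gtrsim L^2/n,
\qquad\text{and}\qquad O(L^3/\eps)\quad\text{in all cases.}
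\end{equation}
The threshold $n^{5/2}/\eps$ for the total backlog thus falls to $n/\eps$, up to logarithms.

\paragraph{State-space collapse beyond CRP.}
In any generalized switch with a constant mean arrival vector, we bound by $O(\log T)$ the amount by which the weight of the chosen schedule exceeds the weight of that vector. The bound does not involve the capacity geometry or the slack. It gives finite-time collapse at a face of any codimension.

\paragraph{What is not proved.}
For $\eps\gg1/n$ our guarantee is a finite-horizon one, from an empty start. It does not determine the steady-state mean in that range. We also assume throughout that the traffic is dense and that all ports have the same load.

\subsection{Relation to prior work}

Table~\ref{tab:compare} collects the closest bounds. Shah, Walton and Zhong \cite{SWZ14} obtain $O(n/\eps+n^3)$ by emulating a product-form network. Batching policies \cite{STZ16,XZ20,WS22} do better at moderate loads. The most recent, due to Ameen and Wang \cite{AW26}, achieves $O(n\eps^{-1-\eta}\log(n/\eps))$ under uniform traffic for any fixed $\eta>0$. These batching bounds hold uniformly in time. For polynomially small $\eps$, our bounds remove the extra power of $1/\eps$: in steady state when $\eps\lesssim1/n$, and over polynomial horizons otherwise. The Bernoulli bound in \cite[Theorem 5.4]{LTX26} allows arbitrary predictable rates, so it is more general than ours in that respect.

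\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Policy & Quantity & Order of the total backlog & Source\\
\midrule
MaxWeight & mean & $n^2/\eps$ & see \cite{STZ11}\\
MaxWeight & mean & $n/\eps$ if $\eps=n^{-\beta}$, $\beta>4$ & \cite{MS16}\\
MaxWeight & peak & $nL/\eps+n^{5/2}/\eps$ & \cite{LTX26}\\
Emulation & mean & $n/\eps+n^3$ & \cite{SWZ14}\\
Batching & mean & $n\eps^{-1-\eta}\log(n/\eps)$ & \cite{AW26}\\
\midrule
MaxWeight, any ties & mean & $n/\eps+n^2\log(n/\eps)$ & Theorem~\ref{thm:mean}\\
MaxWeight, any ties & peak & $nL/\eps+n^2\log(n/\eps)$ & Theorem~\ref{thm:peak-any}\\
MaxWeight, balanced ties & peak & $nL/\eps$ if $\eps\gtrsim L^2/n$ & Theorem~\ref{thm:peak-sparse}\\
MaxWeight, balanced ties & peak & $nL^3/\eps$ & Corollary~\ref{cor:all}\\
\bottomrule
\end{tabular}
\caption{Upper bounds under uniform Bernoulli traffic, with $L=\log(nT/(\eps\delta))$.}
\label{tab:compare}
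\end{table}

Several of our tools are borrowed. It is well known that MaxWeight can be read as a stochastic subgradient method; see, for example, \cite{HN11}. Last-iterate bounds for that method are due to Shamir and Zhang \cite{SZ13} and, with high probability, to Harvey, Liaw, Plan and Randhawa \cite{HLPR19}. Our Lemma~\ref{lem:last} is a constant-step form of the moving-comparator argument of Zamani and Glineur \cite{ZG23} and Liu and Zhou \cite{LZ24}. The quadratic potential in Appendix~\ref{app:main} is a shift of the one in \cite{MS16}, and our exponential drift arguments follow Hajek \cite{Hajek82}. Favoring heavy ports goes back to the longest-port-first rule \cite{MM98}. Our treatment of entries larger than one resembles the light-load analysis of maximal matchings \cite{DP00}. Encoding a set with few neighbors by a small sample is the fingerprint idea of Kleitman and Winston \cite{KW82} and Sapozhenko \cite{Sap87}.

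\subsection{Organization and notation}

Section~\ref{sec:model} states the main results. Section~\ref{sec:collapse} explains the collapse mechanism, and Section~\ref{sec:sparse} treats mostly empty queues. Section~\ref{sec:discussion} lists open directions. All proofs are in the appendices.

Matrices are identified with vectors, and $\norm{\cdot}$ is the Euclidean norm. The letters $c,C$ denote positive constants whose values may change. They are universal unless a dependence is stated or shown by a subscript.

\section{Model and main results}\label{sec:model}

\paragraph{Dynamics.}
Let $n\ge2$. As in \cite{LTX26}, the queue matrix evolves by
\[
Q_{t+1}=(Q_t+A_t-s_t)^+,\qquad Q_0=0,
\]
where the permutation matrix $s_t$ is chosen before $A_t$ is seen. The entries $A_{ij}(t)$ are Bernoulli$(\lambda_{ij})$, independent across pairs and slots. The history $\F_t$ contains the past and the choice of $s_t$.

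A \emph{port} is a row or a column. We write $x_i(t)$ and $y_j(t)$ for the row and column sums of $Q_t$. For a generic port $v$, we write $b_v(t)$ for its backlog and $a_v(t)$ for its arrivals in slot $t$. Put
\[
M_t:=\max_v b_v(t),\qquad m_t:=\frac1n\norm{Q_t}_1\le M_t .
\]
A port is \emph{idle} in slot $t$ if the entry that $s_t$ assigns to it is empty in $Q_t$.

\paragraph{Policy.}
Let $H(q):=\max_s\ip qs$, the maximum being over permutation matrices. MaxWeight is any nonanticipative rule with $\ip{Q_t}{s_t}=H(Q_t)$.

\begin{assumption}[Dense traffic with all ports loaded]\label{ass:dense}
There are $\eps\in(0,1/2]$ and $\gamma\in(0,1/2]$ such that every row and column of $\lambda$ sums to $1-\eps$, and $\gamma/n\le\lambda_{ij}\le1/(\gamma n)$ for all $i,j$.
\end{assumption}

Uniform traffic, $\lambda_{ij}=(1-\eps)/n$, satisfies the assumption with $\gamma=1/2$. For an integer horizon $T\ge1$ and $\delta\in(0,1/2]$, we set
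\[
L:=\log\frac{nT}{\eps\delta}.
\]

\subsection{Bounds for every tie-breaking rule}

\begin{theorem}[Mean backlog]\label{thm:mean}
Consider MaxWeight under Assumption~\ref{ass:dense}. Then
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E\norm{Q_t}_1\;\le\;\frac n\eps+\frac{C}{\gamma}\,n^2\log\frac n\eps .
\]
\end{theorem}

When ties are broken as a function of the current state, the left side is the steady-state mean.

\begin{theorem}[Peak law for arbitrary ties]\label{thm:peak-any}
Consider MaxWeight under Assumption~\ref{ass:dense}. With probability at least $1-\delta$,
\[
\max_{0\le t\le T}M_t\;\le\;C_\gamma\Big(\frac L\eps+n\log\frac n\eps\Big).
\]
\end{theorem}

For $\eps\le1/n$ the first term dominates. Neither theorem uses the upper bound on $\lambda_{ij}$.

\subsection{The peak law at every load}

When $\eps\gg1/n$, a backlog of $n/\eps$ leaves most of the $n^2$ queues empty, and very many schedules have maximum weight. We now specify how to choose among them.

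\begin{definition}[Balanced tie-breaking]\label{def:balanced}
Among the schedules of maximum weight, keep those that maximize $\sum_{ij}s_{ij}Q_{ij}^2$. Among these, choose any one that maximizes the total backlog of the non-idle ports, $\sum_{ij}s_{ij}\mathbf 1\{Q_{ij}>0\}(x_i+y_j)$.
\end{definition}

This rule amounts to one assignment problem with perturbed weights. It does not use $\lambda$, $\eps$ or $T$.

\begin{theorem}[Peak law in the sparse regime]\label{thm:peak-sparse}
Consider MaxWeight with balanced tie-breaking under Assumption~\ref{ass:dense}. There are constants $C_1,C_2$, depending only on $\gamma$, such that if $\eps\ge C_2L^2/n$, then with probability at least $1-\delta$,
\[
\max_{0\le t\le T}M_t\;\le\;\frac{C_1L}{\eps}.
\]
\end{theorem}

The proof uses only the conditional law of each slot's arrivals. Theorem~\ref{thm:peak-sparse} therefore also holds for predictable rates $\lambda(t)$ that satisfy Assumption~\ref{ass:dense} in every slot.

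If $\eps<C_2L^2/n$, then $n\log(n/\eps)\le C_2L^3/\eps$. The two peak theorems thus cover all parameters.

\begin{corollary}[MaxWeight at the $n/\eps$ scale]\label{cor:all}
Consider MaxWeight with balanced tie-breaking under Assumption~\ref{ass:dense}. For all $n$, $\eps$, $T$ and $\delta$, with probability at least $1-\delta$, we have $\max_{t\le T}M_t\le C_\gamma L^3/\eps$. Consequently,
\[
\E\Big[\max_{0\le t\le T}\norm{Q_t}_1\Big]\;\le\;C_\gamma\,\frac n\eps\,\log^3\frac{nT}{\eps}.
\]
\end{corollary}

For the expectation, take $\delta=1/(nT)$ and use $M_t\le nT$.

\subsection{Why these scales are necessary}

The lower bounds are classical. Under any policy, the backlog of row $i$ dominates the single-server queue $V_{t+1}=(V_t+a_i(t)-1)^+$. For uniform traffic, squaring this recursion gives the stationary mean $(1-\eps)^2(1-1/n)/(2\eps)$. Every policy therefore has long-run mean backlog at least $(1-\eps)^2(n-1)/(2\eps)$. By Theorem~\ref{thm:mean}, MaxWeight is within a factor $2+o(1)$ of this bound whenever $n\to\infty$ and $\eps n\log n\to0$.

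The same queue gains $1/\eps$ over a block of $\Theta(\eps^{-2})$ slots with probability bounded below. The longest run of such blocks gives a peak of order $\eps^{-1}\log(\eps^2T)$; compare \cite[Theorem 2.3]{LTX26}. So the per-port bound $L/\eps$ has the right order for fixed $\delta$ and $T\ge(n/\eps)^3$.

\section{Last iterates and geometry-free collapse}\label{sec:collapse}

\subsection{Key mechanism: a moving comparator}

In this subsection we consider an arbitrary generalized switch \cite{Stolyar04}. There is a finite set $\mathcal S\subset\R_+^d$ of mean-service vectors, with $H(q)=\max_{s\in\mathcal S}\ip qs$. The capacity region $\Pi$ is the downward closure of the convex hull of $\mathcal S$ in $\R_+^d$. The queue obeys $Q_{t+1}=(Q_t+A_t-S_t)^+$ with $Q_0=0$, where $\E[S_t\mid\F_t]=s_t$ and $\E[A_t\mid\F_t]=\lambda\in\Pi$. Define the \emph{gap}
\[
f(q):=H(q)-\ip\lambda q .
\]
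It is convex and nonnegative on $\R_+^d$, and $f(0)=0$. Under MaxWeight, $s_t-\lambda$ is a subgradient of $f$ at $Q_t$. The queue recursion is therefore projected stochastic subgradient descent on $f$ with unit step.

Quadratic drift bounds the time average of $f(Q_t)$. To control unused service we need a bound at \emph{every} time. We obtain it by measuring distance to a running average of the trajectory.

\begin{lemma}[Last-iterate inequality]\label{lem:last}
Let $g_t:=S_t-A_t$ and $\xi_t:=\E[g_t\mid\F_t]-g_t$. For any $t_0\le t_1$ there are $\F_t$-measurable vectors $w_t$ such that, under MaxWeight,
\[
f(Q_{t_1})\le\frac{\norm{Q_{t_0}}^2}{t_1-t_0+2}+\sum_{t=t_0}^{t_1}\frac{\norm{g_t}^2}{t_1+1-t}
+\sum_{t=t_0}^{t_1}\big(2\ip{\xi_t}{w_t}-\norm{w_t}^2\big).
\]
\end{lemma}

The last sum is self-normalized: the term $-\norm{w_t}^2$ pays for the variance of $\ip{\xi_t}{w_t}$, however large $w_t$ is. The middle sum is harmonic.

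\begin{theorem}[Finite-time collapse without CRP]\label{thm:collapse}
Consider MaxWeight in a generalized switch with $\norm{A_t-S_t}\le D$. With probability at least $1-\delta$,
\[
\max_{0\le t\le T}f(Q_t)\le3D^2\log\frac{e(T+1)}\delta .
\]
Suppose also that $\lambda\le r$ coordinatewise, and that $\Pi$ contains the ball of radius $\delta_{\rm face}$ around $r$ in an affine space $r+V$. Then, on the same event, the projection of $Q_t$ onto $V$ has norm at most $3D^2\delta_{\rm face}^{-1}\log(e(T+1)/\delta)$ for all $t\le T$.
\end{theorem}

If $r$ lies in the relative interior of a face and $V$ is the direction space of that face, the theorem keeps the queue near the span of the normal cone. For a facet this is the radius in \cite[Theorem 4.1]{LTX26}. That result allows a moving load point. Ours fixes the load point but allows any codimension and any slack.

\subsection{From collapse to idle ports}

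Return to the switch. A Euclidean collapse radius would lose powers of $n$, so we work with the gap itself. Set
\[
G_t:=H(Q_t)-m_t ,
\]
the amount by which the best matching outweighs an average one. Density of the traffic gives $\gamma G_t\le f(Q_t)$, and Lemma~\ref{lem:last} yields the following estimate.

\begin{lemma}[Collapse in the switch]\label{lem:gap}
Consider MaxWeight under Assumption~\ref{ass:dense}. For every $t\ge0$ and $u\ge1$,
\[
\Pbb\Big(\gamma G_t>C\big(n\log(n/\eps)+u\big)\Big)\le3e^{-u}.
\]
\end{lemma}

The gap is exactly the quantity that limits idleness.

\begin{lemma}[Idle pairs]\label{lem:swap}
If MaxWeight schedules an empty entry $(i,j)$ in slot $t$, then $x_i(t)+y_j(t)\le m_t+G_t$.
\end{lemma}

\paragraph{Proof idea for Theorems~\ref{thm:mean} and~\ref{thm:peak-any}.}
Consider the potential $\sum_ix_i^2+\sum_jy_j^2-nm^2$. Without unused service, its drift is at most $-2\eps nm+2n$. A unit of unused service at $(i,j)$ adds $2(x_i+y_j-m)$ to first order, which is at most $2G_t$. Shifting all port backlogs by a high-probability bound on $G_t$ makes this contribution nonpositive. For the peak, the potential controls the mean $m_t$, and Lemma~\ref{lem:swap} shows that a port more than $G_t$ above the mean is always served.

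\section{Fresh arrivals and heavy ports}\label{sec:sparse}

Lemma~\ref{lem:swap} protects only ports whose backlog is at least of order $n$. For smaller backlogs we need a combinatorial argument. Call an entry \emph{big} if it is at least $2$, and call a port \emph{free} if it does not serve a big entry. Let $\Gamma$ be the bipartite graph of nonempty entries between free ports, and write $N_\Gamma$ for neighborhoods in $\Gamma$.

\begin{lemma}[Blocking sets]\label{lem:block}
Under balanced tie-breaking the following hold in every slot.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0.2em]
\item If an entry is big, then its row or its column serves a big entry.
\item Every idle port $v$ belongs to a \emph{blocking set} $R_v$: a set of free ports on its own side, each with backlog at least $b_v$, such that $|N_\Gamma(R_v)|=|R_v|-1$.
\item If row $i$ and column $j$ are both idle, then $|R_i|+|R_j|\le n+1$.
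\end{enumerate}
\end{lemma}

In a graph of maximum degree $k$, edge counting shows that rows of degree exactly $k$ satisfy Hall's condition. This can fail for rows of degree $k-1$. The next lemma says that one slot of random arrivals restores the condition down to degree $(1-\eta)k$, whatever the old graph is.

\begin{lemma}[Sprinkling]\label{lem:sprinkle}
For $\beta\in(0,1/3]$ there are $\eta,c,C>0$, depending only on $\beta$ and $\gamma$, with the following property. Let $k\ge C\log n$, and let $\Gamma_0$ be a bipartite graph on the ports with maximum degree at most $k$. Let $\Gamma_1$ be a random bipartite graph with independent edges such that, in each row, all but at most $\beta n/2$ of the possible edges have probability at least $\gamma/n$. Then, with probability at least $1-e^{-ck}$, every set $R$ of at most $(1-\beta)n$ rows, each of $\Gamma_0$-degree at least $(1-\eta)k$, has at least $|R|$ neighbors in $\Gamma_0\cup\Gamma_1$.
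\end{lemma}

By Lemma~\ref{lem:block}(i), big entries are served as in a maximal matching. They are created rarely, so they occupy few ports. Combining these facts gives the main estimate.

\begin{proposition}[Heavy ports are served]\label{prop:heavy}
Consider MaxWeight with balanced tie-breaking under Assumption~\ref{ass:dense}, and fix $\beta\in(0,1/3]$. There is $\eta=\eta(\beta,\gamma)>0$ such that the following holds when $C_1$ is large in terms of $(\beta,\gamma)$ and $C_2$ is large in terms of $(\beta,\gamma,C_1)$. Suppose $\eps\ge C_2L^2/n$. Put $\Delta:=C_1L/\eps$ and $\tau:=\inf\{t:M_t>\Delta\}$. With probability at least $1-\delta/4$, at every time $t\le T$ with $t<\tau$ and $M_t\ge\Delta/4$,
\begin{equation}\label{eq:heavy}
\text{every idle port $v$ with }b_v(t)\ge(1-\eta)M_t\text{ has }|R_v|>(1-\beta)n.
\end{equation}
\end{proposition}

\paragraph{Proof idea for Theorem~\ref{thm:peak-sparse}.}
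If the mean backlog is noticeably below the maximum, then \eqref{eq:heavy} says that all nearly maximal ports are served, and the maximum drifts down. Otherwise heavy ports may be idle. By Lemma~\ref{lem:block} this happens on one side only, and only to ports in the lightest third of that side. Such idleness raises the mean, and as a result a smoothed version of $2\max_ix_i+2\max_jy_j-3m$ drifts down. We use the minimum of two exponential potentials, one for each case.

\section{Discussion and open directions}\label{sec:discussion}

Under dense traffic, the presence of $2n$ simultaneous bottlenecks costs MaxWeight at most logarithmic factors over the lower bound given by the input ports alone. Two questions remain.

\paragraph{Steady state in the sparse regime.}
Theorem~\ref{thm:peak-sparse} applies for horizons up to about $\exp(c\sqrt{\eps n})$. After a rare excursion to port backlogs of order $n$, big entries are common and Proposition~\ref{prop:heavy} no longer applies. Theorem~\ref{thm:mean} limits such excursions but does not show that they end quickly. A recovery argument at this scale is what is missing for a steady-state bound at all loads.

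\paragraph{Weaker hypotheses.}
We do not know whether Theorem~\ref{thm:peak-sparse} holds with uniformly random tie-breaking, or whether the logarithm in \eqref{eq:intro-mean} is needed. Theorem~\ref{thm:collapse} allows unequal port loads, but our potentials use equal loads.

\appendix

\section{Scalar tools}\label{app:scalar}

\begin{lemma}\label{lem:scalar}
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0.2em]
\item Let $Z_t\ge0$ be adapted with $Z_0$ deterministic, let $\tau$ be a stopping time, and let $b\ge0$. If $\E[Z_{t+1}\mid\F_t]\le Z_t+b$ on $\{t<\tau\}$, then $\Pbb(\max_{t\le\tau\wedge T}Z_t\ge z)\le(Z_0+bT)/z$.
\item Suppose $Z_t$ is $\F_{t+1}$-measurable and, given $\F_t$, is a sum of independent Bernoulli variables with total mean $\mu_t$. Let $\omega_t\in[0,1]$ be deterministic, with $\sum_t\omega_t\mu_t\le\mu$ a.s. Then $\Pbb(\sum_t\omega_tZ_t\ge2\mu+u)\le e^{-u}$.
\end{enumerate}
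\end{lemma}

\begin{proof}
For (a), apply Ville's maximal inequality to the nonnegative supermartingale $Z_{t\wedge\tau}+b(T-t)$. For (b), use $\E[e^{\omega_tZ_t}\mid\F_t]\le e^{(e^{\omega_t}-1)\mu_t}\le e^{2\omega_t\mu_t}$ and Markov's inequality.
\end{proof}

\section{Proofs for Section~\ref{sec:collapse}}\label{app:collapse}

\subsection{Lemma~\ref{lem:last}: the last-iterate inequality}

\begin{proof}
Put $k_t:=t_1+1-t$ and $z_{t_0-1}:=0$. For $t_0\le t\le t_1+1$ define
\[
w_t:=\frac{Q_t-z_{t-1}}{k_t+1},\qquad z_t:=z_{t-1}+w_t=\frac{Q_t+k_tz_{t-1}}{k_t+1}\in\R_+^d .
\]
For $t\le t_1$ we have $Q_t-z_t=k_tw_t$ and $Q_{t+1}-z_t=k_tw_{t+1}$. Projection onto $\R_+^d$ does not increase the distance to $z_t$, so $k_t^2\norm{w_{t+1}}^2\le\norm{k_tw_t-g_t}^2$. Equivalently,
\[
2\ip{g_t}{w_t}\le k_t\big(\norm{w_t}^2-\norm{w_{t+1}}^2\big)+\norm{g_t}^2/k_t .
\]
Summation by parts gives
\begin{equation}\label{eq:parts}
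2\sum_{t=t_0}^{t_1}\ip{g_t}{w_t}\le(k_{t_0}+1)\norm{w_{t_0}}^2-\sum_{t=t_0}^{t_1}\norm{w_t}^2+\sum_{t=t_0}^{t_1}\frac{\norm{g_t}^2}{k_t}.
\end{equation}
The first term on the right equals $\norm{Q_{t_0}}^2/(t_1-t_0+2)$.

MaxWeight gives $\ip{s_t-\lambda}{Q_t}=f(Q_t)$, while $\ip{s_t-\lambda}{z_t}\le f(z_t)$. Convexity gives $(k_t+1)f(z_t)\le f(Q_t)+k_tf(z_{t-1})$. Hence
\[
\ip{s_t-\lambda}{w_t}\ge\frac{f(Q_t)-f(z_t)}{k_t}\ge f(z_t)-f(z_{t-1}).
\]
We use this for $t<t_1$. At $t=t_1$ we have $k_t=1$, and the middle expression is at least $\frac12(f(Q_{t_1})-f(z_{t_1-1}))$. Since $f(0)=0$ and $f\ge0$, summing yields
\[
\sum_{t=t_0}^{t_1}\ip{s_t-\lambda}{w_t}\ge\tfrac12f(Q_{t_1})+\tfrac12f(z_{t_1-1})\ge\tfrac12f(Q_{t_1}).
\]
Substitute $s_t-\lambda=g_t+\xi_t$ and apply \eqref{eq:parts}.
\end{proof}

\subsection{Theorem~\ref{thm:collapse}: collapse without CRP}

\begin{proof}
Apply Lemma~\ref{lem:last} with $t_0=0$ and $1\le t_1\le T$. The first term vanishes, and the middle sum is at most $D^2\log(e(T+1))$. Given $\F_t$, the variable $\ip{\xi_t}{w_t}$ is centered and lies in an interval of length $2D\norm{w_t}$. With $\theta=1/(2D^2)$, Hoeffding's lemma gives
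\[
\E\big[e^{\theta(2\ip{\xi_t}{w_t}-\norm{w_t}^2)}\mid\F_t\big]\le1 .
\]
The last sum therefore exceeds $2D^2\log(T/\delta)$ with probability at most $\delta/T$. A union bound over $t_1$ proves the first claim. For the second, if $q\ge0$ and $v\in V$ is a unit vector, then $H(q)\ge\ip{r+\delta_{\rm face}v}{q}$. Thus $f(q)\ge\delta_{\rm face}\ip vq$.
\end{proof}

\subsection{Lemmas~\ref{lem:gap} and~\ref{lem:swap}: collapse and idle pairs in the switch}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Subtracting $\gamma/n$ from each entry of $\lambda$ leaves a nonnegative matrix with line sums at most $1-\gamma$. By Birkhoff's theorem, $\ip\lambda{Q_t}\le\gamma m_t+(1-\gamma)H(Q_t)$. Hence $\gamma G_t\le f(Q_t)$, and it suffices to bound $f(Q_t)$.

\emph{A crude bound, uniform in time.} Let $X_t:=\norm{Q_t}$. We have $|X_{t+1}-X_t|\le n$, $\E[\norm{g_t}^2\mid\F_t]\le2n$, and $f(Q_t)\ge\eps H(Q_t)\ge\eps X_t/n$. On $\{X_t\ge2n^2/\eps\}$ it follows that
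\[
\E[X_{t+1}-X_t\mid\F_t]\le\frac{\E[X_{t+1}^2-X_t^2\mid\F_t]}{2X_t}\le-\frac\eps n+\frac n{X_t}\le-\frac\eps{2n}.
\]
Take $\theta=\eps/(4n^3)$. Use $e^z\le1+z+z^2$ for $|z|\le1$ on this event, and $\theta X_{t+1}\le1$ off it. This gives
\[
\E e^{\theta X_{t+1}}\le\Big(1-\frac{\theta\eps}{4n}\Big)\E e^{\theta X_t}+e ,
\]
so $\sup_t\E e^{\theta X_t}\le16en^4/\eps^2$. Thus $\Pbb(X_t>\chi)\le e^{-u}$ for all $t$, where $\chi:=C(n/\eps)^4u$.

\emph{The sharp bound.} Apply Lemma~\ref{lem:last} with $t_1=t$ and $t_0=\max\{0,t-\lceil\chi^2\rceil\}$. The first term is at most $1$, except with probability $e^{-u}$. Let $h\le C(\log(n/\eps)+\log u)$ be the sum of the harmonic weights. In each slot $\norm{g}^2\le n+\norm{A}_1$. By Lemma~\ref{lem:scalar}(b), the middle sum is at most $3nh+u$, except with probability $e^{-u}$. The noise $\xi=A-\lambda$ has independent entries, each in an interval of length one, so $\E e^{2\ip\xi w}\le e^{\norm w^2/2}$ for fixed $w$. The last sum is therefore at most $u$, except with probability $e^{-u}$. Finally, $n\log u\le n\log n+u$.
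\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Let $\sigma$ be the chosen permutation, so that $\sigma(i)=j$. Exchanging the partners of rows $i$ and $k$ cannot increase the weight. Since $Q_{ij}=0$, this means $Q_{i\sigma(k)}+Q_{kj}\le Q_{k\sigma(k)}$, which also holds for $k=i$. Summing over $k$ gives $x_i+y_j\le H(Q_t)$.
\end{proof}

\section{Proofs for Section~\ref{sec:sparse}}\label{app:sparse}

\subsection{Lemma~\ref{lem:block}: blocking sets}

\begin{proof}
(i) Suppose $(i,j)$ is big, while the served entries $(i,j')$ and $(i',j)$ are both at most $1$. Replacing these two by $(i,j)$ and $(i',j')$ does not decrease the weight, and it increases the sum of squares. This contradicts Definition~\ref{def:balanced}.

(ii) By (i), all entries between free ports are $0$ or $1$. Keep the served big entries and vary the schedule on the free ports. The weight and the sum of squares each equal a constant plus the number of unit entries used. The served unit entries therefore form a maximum matching of $\Gamma$. Among maximum matchings, it covers ports of the largest total backlog. The idle ports are the free ports that it misses.

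Let $R_v$ consist of $v$ and the ports on its side that can be reached from $v$ by an alternating path. There is no augmenting path, so the matching pairs $N_\Gamma(R_v)$ with $R_v\setminus\{v\}$. Flipping the path to $v'\in R_v$ gives a maximum matching that covers $v$ in place of $v'$. Hence $b_{v'}\ge b_v$.

(iii) Let $R^*$ be the union of the sets $R_i$ over idle rows. By the proof of K\H{o}nig's theorem, $N_\Gamma(R^*)$ and the free rows outside $R^*$ form a minimum vertex cover. So every maximum matching covers $N_\Gamma(R^*)$. Each column of $R_j$ is missed by some maximum matching. Thus $R_j$ is disjoint from $N_\Gamma(R_i)$, and $|R_j|+|R_i|-1\le n$.
\end{proof}

\subsection{Lemma~\ref{lem:sprinkle}: sprinkling}

\begin{proof}
Put $q:=1-e^{-\gamma\beta/4}$ and $\eta:=q/20$. Note that $\eta\le\beta/80$.

\emph{A short description of a violating set.} Suppose $R$ violates the conclusion. Let $r=|R|$, and let $B$ be the neighborhood of $R$ in $\Gamma_0\cup\Gamma_1$. Then $r>|B|\ge k/2$. Write $d_R(j)$ for the number of $\Gamma_0$-neighbors of column $j$ in $R$. Counting edges gives
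\[
\sum_{j\in B}\big(k-d_R(j)\big)\le kr-(1-\eta)kr=\eta kr .
\]
So at most $\eta kr$ edges of $\Gamma_0$ join $B$ to rows outside $R$, and at most $2\eta r$ columns of $B$ have $d_R(j)<k/2$.

Sample $h:=\lceil(2r/k)\log(1/\eta)\rceil$ rows of $R$ uniformly, with replacement. A column with $d_R(j)\ge k/2$ is $\Gamma_0$-adjacent to none of them with probability at most $\eta$. Hence there is an $h$-tuple $F$ for which $B':=N_{\Gamma_0}(F)\subseteq B$ satisfies $|B\setminus B'|\le3\eta r$.

Let $R'$ be the set of all rows with at least $k/2$ $\Gamma_0$-neighbors in $B'$. The bound on edges entering $B$ from outside $R$ gives $|R'\setminus R|\le2\eta r$. Each row of $R\setminus R'$ has at least $k/4$ $\Gamma_0$-neighbors in $B\setminus B'$, so $|R\setminus R'|\le12\eta r\le r/2$. Every $\Gamma_1$-edge from $R'$ to the complement of $B'$ meets $R'\setminus R$ or $B\setminus B'$. We conclude that
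\begin{equation}\label{eq:witness}
|R'|\ge\frac r2,\quad|B'|\le(1-\beta)n,\quad\text{and $\Gamma_1$ has no matching of size $>5\eta r$ from $R'$ to $(B')^c$.}
\end{equation}

\emph{Union bound.} The sets $R'$ and $B'$ depend only on $F$ and $\Gamma_0$. Fix $r$ and $F$ for which the two size conditions in \eqref{eq:witness} hold. Expose $\lceil r/2\rceil$ rows of $R'$ one at a time, and match each greedily to an unused column outside $B'$. While at most $5\eta r$ columns have been used, the next row has at least $\beta n-\beta n/2-5\eta n\ge\beta n/4$ available edges of probability at least $\gamma/n$. It is therefore matched with conditional probability at least $q$. By Chernoff's bound, \eqref{eq:witness} has probability at most
\[
\Pbb\big(\operatorname{Bin}(\lceil r/2\rceil,q)\le qr/4\big)\le e^{-qr/16}.
\]
Since $h\le(4r/k)\log(1/\eta)$, there are at most $n^h\le e^{qr/32}$ tuples $F$ when $C$ is large. Summing $e^{-qr/32}$ over $r\ge k/2$ proves the lemma.
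\end{proof}

\subsection{Proposition~\ref{prop:heavy}: heavy ports are served}

\begin{proof}
Let $2\eta$ be the constant from Lemma~\ref{lem:sprinkle}. Write $\tilde Q_t:=(Q_t-s_t)^+$. Call an arrival in slot $t$ a \emph{repeat} if it lands on an entry that is nonempty in $\tilde Q_t$. The \emph{excess} $(Q_{ij}-1)^+$ of an entry rises by one at each repeat and falls by one when the entry is served while big. It does not change otherwise.

For $t<\tau$, the repeats at a port have conditional mean at most $\Delta/(\gamma n)$. Put $\ell:=\lceil20L\rceil$ and $\mu:=\ell\Delta/(\gamma n)$. Then $\mu\le21C_1/(\gamma C_2)$, which is as small as we wish.

\emph{Step 1: typical counts.} Apply Lemma~\ref{lem:scalar}(b) with $u=5L$, and take a union bound over at most $8nT$ events. With probability at least $1-\delta/8$, the following hold when we count only slots before $\tau\wedge T$.
\begin{enumerate}[label=(E\arabic*),itemsep=0.2em,leftmargin=3em]
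\item In any $2\ell$ consecutive slots, each port receives fewer than $\ell/2$ repeats.
\item In any $\ell$ consecutive slots, each port receives at most $3\ell$ arrivals.
\item In any $\ell$ consecutive slots there are at most $2\mu n+5L$ repeats in total. For each row $i$, at most $2\mu\Delta+5L$ of them fall in columns where row $i$ was nonempty at the start of these slots. The same holds with rows and columns exchanged.
\end{enumerate}

\emph{Step 2: big entries are short-lived.} We claim that, under (E1), no entry is big at $\ell+1$ consecutive times up to $\tau\wedge T$. Otherwise, let $t$ be the first time at which some entry $(i,j)$ has been big at all of $t-\ell,\dots,t$. By Lemma~\ref{lem:block}(i), row $i$ and column $j$ together serve at least $\ell$ units of excess in slots $t-\ell,\dots,t-1$. By minimality of $t$, all excess present at time $t-\ell$ came from repeats in the preceding $\ell$ slots. So these two ports received at least $\ell$ repeats within $2\ell$ slots, which contradicts (E1).

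It follows that all excess present at a time $t\le\tau\wedge T$ came from repeats in the slots from $t_0:=\max\{t-\ell,0\}$ to $t-1$.

\emph{Step 3: the old graph and the fresh graph.} Fix $1\le t\le T$, and let $J$ be the set of columns that contain a big entry of $Q_t$. Split the nonempty entries of $Q_t$ in columns outside $J$ into two graphs. The graph $\Gamma_0$ consists of those that are nonempty in $\tilde Q_{t-1}$, and $\Gamma_1$ consists of the rest.

Condition on $\F_{t-1}$ and on the repeats of slot $t-1$. This determines $J$ and $\Gamma_0$. The edges of $\Gamma_1$ are then independent. Edge $(i,j)$ has probability $\lambda_{ij}$, unless $j\in J$, or $(i,j)\in\Gamma_0$, or $(i,j)$ was scheduled while empty in slot $t-1$.

For each integer $k\in[\Delta/4,\Delta]$, apply Lemma~\ref{lem:sprinkle} on the event that $\Gamma_0$ has maximum degree at most $k$ and $|J|\le\beta n/4$. Its hypotheses hold because $\Delta/4\ge C\log n$ for large $C_1$, and $\Delta+1\le\beta n/4$ for large $C_2$. Do the same with rows and columns exchanged. Over all $t$ and $k$, the total failure probability is at most $2T\Delta e^{-c\Delta/4}\le\delta/8$ for large $C_1$.

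\emph{Step 4: conclusion.} Work outside the exceptional events of Steps 1 and 3. Let $t\le T$ satisfy $t<\tau$ and $M_t\ge\Delta/4$, and take $k=M_t$. The graph $\Gamma_0$ has maximum degree at most $k$. By Step 2 and (E3), $|J|\le2\mu n+5L\le\beta n/4$.

By Step 2 and (E1), row $i$ has at least $x_i(t)-\ell/2$ nonempty entries. By (E2), all but $3\ell$ of them have had no arrival since time $t_0$. Such an entry was nonempty both at time $t_0$ and in $\tilde Q_{t-1}$, so it belongs to $\Gamma_0$ unless its column is in $J$. By Step 2 and (E3), the $\Gamma_0$-degree of row $i$ is therefore at least
\[
x_i(t)-\ell/2-3\ell-2\mu\Delta-5L\;\ge\;x_i(t)-\eta M_t ,
\]
for large $C_1$ and small $\mu$.

Now suppose row $i$ is idle, $x_i(t)\ge(1-\eta)M_t$, and $|R_i|\le(1-\beta)n$. All rows of $R_i$ have $\Gamma_0$-degree at least $(1-2\eta)k$. By Step 3, $R_i$ has at least $|R_i|$ neighbors in $\Gamma_0\cup\Gamma_1$. The rows of $R_i$ and the columns outside $J$ are free, so these are also neighbors in $\Gamma$. This contradicts Lemma~\ref{lem:block}(ii). The argument for columns is symmetric.
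\end{proof}

\section{Proofs for Section~\ref{sec:model}}\label{app:main}

\subsection{Theorem~\ref{thm:mean}: the mean backlog}

\begin{proof}
Let $U_t:=Q_{t+1}-Q_t-A_t+s_t$ be the unused service. Its entry $(i,j)$ equals $1$ if that entry is scheduled, is empty and receives no arrival. It equals $0$ otherwise. Write $U_v(t)\in\{0,1\}$ for the line sums of $U_t$. For a parameter $K\ge0$ define
\[
\Phi_t:=\sum_i(x_i(t)-K)^2+\sum_j(y_j(t)-K)^2-n(m_t-K)^2 .
\]
By Cauchy--Schwarz, $\Phi_t\ge n(m_t-K)^2$. The gradient with respect to $Q_t$ is $2p_t$, where $p_{ij}(t)=x_i(t)+y_j(t)-m_t-K$.

All line sums of $\lambda-s_t$ equal $-\eps$, so $\ip{p_t}{\lambda-s_t}=-\eps n(m_t-K)$. By Lemma~\ref{lem:swap}, $p_{ij}(t)\le G_t-K$ on the support of $U_t$. Expanding the squares and dropping the negative second-order term gives
\begin{equation}\label{eq:drift}
\Phi_{t+1}-\Phi_t\le-2\eps n(m_t-K)+2\ip{p_t}{A_t-\lambda}+2\norm{U_t}_1(G_t-K)+\sum_v(a_v-1+U_v)^2 ,
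\end{equation}
where $a_v=a_v(t)$ and $U_v=U_v(t)$.

We have $(a_v-1+U_v)^2=(a_v-1)^2+U_v(2a_v-1)$ and $\E(a_v-1)^2\le1-\eps+\eps^2\le1$. Given $\F_t$ and $U_v=1$, the mean of $a_v$ is at most $1$. So the last sum in \eqref{eq:drift} has conditional mean at most $2n+2\E[\norm{U_t}_1\mid\F_t]$. Since $\norm{U_t}_1\le n$,
\[
\E[\Phi_{t+1}-\Phi_t\mid\F_t]\le-2\eps n(m_t-K)+2n+2n(G_t-K+1)^+ .
\]
Take $K=1+2C\gamma^{-1}n\log(n/\eps)$, with $C$ from Lemma~\ref{lem:gap}. Integrating the tail in that lemma gives $\E(G_t-K+1)^+\le3C\eps/\gamma$. Sum over $t<T$ and use $\Phi_T\ge0$ to obtain
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E[nm_t]\le\frac n\eps+nK+\frac{3Cn}\gamma .\qedhere
\]
\end{proof}

\subsection{Theorem~\ref{thm:peak-any}: the peak law for arbitrary ties}

\begin{proof}
Take $K=C_\gamma(n\log(n/\eps)+L)\ge n$. By Lemma~\ref{lem:gap}, with probability at least $1-\delta/4$,
\begin{equation}\label{eq:ev1}
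G_t\le K\qquad\text{for all }t\le T.
\end{equation}
Also $\E e^{\eps(a_v-1)}\le\exp((1-\eps)(e^\eps-1)-\eps)\le1$. By Ville's inequality and a union bound, with probability at least $1-\delta/4$,
\begin{equation}\label{eq:ev2}
\sum_{u=t'}^{t-1}(a_v(u)-1)\le\frac{3L}\eps\qquad\text{for all ports $v$ and all }0\le t'<t\le T.
\end{equation}
Let $\Delta:=C_0(K+L/\eps)$, where $C_0$ is a large universal constant. Let $\tau$ be the first time at which $G_t>K$ or $M_t>3\Delta$.

\emph{Step 1: the mean stays small before $\tau$.} For $t<\tau$, the third term in \eqref{eq:drift} is nonpositive, $|p_{ij}(t)|\le7\Delta$, and $(a_v-1+U_v)^2\le1+a_v^2$. Put $\theta:=c_0\eps/\Delta$, where $c_0$ is a small universal constant. Then $\theta n\le c_0$. Since $a_v\le n$,
\[
\E e^{3\theta a_v^2}\le1+3\theta\,\E\big[a_v^2e^{3c_0a_v}\big]\le1+C\theta .
\]
The Bernoulli moment generating function gives $\log\E[e^{6\theta\ip{p_t}{A_t-\lambda}}\mid\F_t]\le Cn\theta^2\Delta^2$. Row arrivals are independent of one another, and so are column arrivals. Apply H\"older's inequality to the linear term, the row terms and the column terms. Choosing first $c_0$ small and then $C_0$ large, we get
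\[
\log\E\big[e^{\theta(\Phi_{t+1}-\Phi_t)}\mid\F_t\big]
\le\theta n\big(2\eps(K-m_t)+Cc_0\eps\Delta+C\big)
\le\theta n\eps\Big(\frac\Delta4-2m_t\Big).
\]
For $t<\tau$ we have $\Phi_t\le6\Delta nm_t+2nK^2$. So $\Phi_t\ge n\Delta^2$ implies $m_t\ge\Delta/7$, and then the right side above is negative. In all cases it is at most $\theta n\Delta^2/2$. Hence, on $\{t<\tau\}$,
\[
\E[e^{\theta\Phi_{t+1}}\mid\F_t]\le e^{\theta\Phi_t}+e^{3\theta n\Delta^2/2}.
\]
We have $\Phi_0=nK^2$ and $\theta n\Delta^2\ge c_0C_0L$. By Lemma~\ref{lem:scalar}(a), with probability at least $1-\delta/4$, the bound $\Phi_t\le2n\Delta^2$ holds for all $t\le\tau\wedge T$. On this event,
\begin{equation}\label{eq:ev3}
m_t\le K+\sqrt2\,\Delta\qquad\text{for all }t\le\tau\wedge T.
\end{equation}

\emph{Step 2: no port leaves the mean behind.} Assume \eqref{eq:ev1}--\eqref{eq:ev3}. Fix a port $v$ and $t\le\tau\wedge T$. Let $t'<t$ be the last slot in which $v$ was idle, if there is one. Lemma~\ref{lem:swap} gives $b_v(t')\le m_{t'}+K$. The port is served in every later slot before $t$, so
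\[
b_v(t)\le2K+\sqrt2\,\Delta+1+3L/\eps\le3\Delta .
\]
If there is no such slot, then $b_v(t)\le3L/\eps$. Neither condition defining $\tau$ can therefore hold by time $T$, and $M_t\le3\Delta$ for all $t\le T$.
\end{proof}

\subsection{Theorem~\ref{thm:peak-sparse}: the peak law in the sparse regime}

\begin{proof}
Let $\eta_0$ be the constant of Proposition~\ref{prop:heavy} for $\beta=1/3$, and put $\kappa:=\eta_0/4$. Let $\eta_1$ be the constant for $\beta=\kappa/8$. Decreasing it if necessary, assume $\eta_1\le\kappa/8$. Put $\Delta=C_1L/\eps$. Let $\sigma$ be the first time at which either $M_t>\Delta$, or $M_t\ge\Delta/4$ and one of the two instances of \eqref{eq:heavy} fails. By the proposition,
\begin{equation}\label{eq:sigma}
\Pbb(\sigma\le T,\ M_\sigma\le\Delta)\le\delta/2 .
\end{equation}

\emph{The potential.} Let $\theta:=c_0\eps$, where $c_0$ is a small universal constant. Dropping the time index, define
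\[
\Psi_1:=\sum_ve^{\theta(1+\kappa)b_v},\qquad
\Psi_2:=\sum_{i,j}e^{\theta(2x_i+2y_j-3m)},\qquad
\Psi:=\min\{\Psi_1,\Psi_2\}.
\]
Put $V_1:=(1+\kappa)M$ and $V_2:=2\max_ix_i+2\max_jy_j-3m$. Then $e^{\theta V_k}\le\Psi_k\le n^2e^{\theta V_k}$ for $k=1,2$. Both maxima lie between $m$ and $M$, and one of them equals $M$. Hence
\[
M\le2M-m\le V_2\le4M-3m .
\]
In particular $\Psi\ge e^{\theta M}$.

Let $\iota_v$ indicate that port $v$ is idle. Let $I$ be the number of idle rows, which equals the number of idle columns. Given $\F_t$, the one-slot increments of $b_v$ and $m$ satisfy
\begin{equation}\label{eq:increments}
\E[b_v(t+1)-b_v(t)\mid\F_t]\le-\eps+\iota_v,\qquad
\E[m_{t+1}-m_t\mid\F_t]\ge-\eps+\frac In-\frac1{\gamma n}.
\end{equation}
The last term accounts for arrivals to scheduled empty entries.

Each summand of $\Psi_1$ or $\Psi_2$ is multiplied in one slot by a factor $e^{\theta\zeta}$. Here $|\zeta|\le C(1+a_v+a_{v'}+\norm{A_t}_1/n)$ for two ports $v,v'$. These variables have uniformly bounded exponential moments, so $\E[e^{\theta\zeta}\mid\F_t]\le1+\theta\E[\zeta\mid\F_t]+C\theta^2$. Choose $c_0$ so that $C\theta\le\eps/2$. Then $\Psi_k$ has nonpositive drift whenever the average of $\E[\zeta\mid\F_t]$, weighted by the summands of $\Psi_k$, is at most $-\eps/2$.

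Let $t<\sigma$ and $M=M_t\ge\Delta/4$. We verify this condition for whichever of $\Psi_1,\Psi_2$ is smaller. By taking $C_1$ and then $C_2$ large, we may assume that $n>3$ and
\[
\frac{2\log n}\theta\le\frac{\kappa M}4,\qquad
4ne^{-\theta\eta_1M}\le\frac\eps4,\qquad
\frac3{\gamma n}\le\frac\eps4 .
\]

\emph{Case 1: $\Psi_1\le\Psi_2$.} Then $V_1\le V_2+\kappa M/4$, which gives $m\le(1-\kappa/4)M$. Suppose a port with backlog at least $(1-\eta_1)M$ were idle. By \eqref{eq:heavy}, more than $(1-\kappa/8)n$ ports on its side would be at least as heavy. This would force $m>(1-\kappa/8)(1-\eta_1)M\ge(1-\kappa/4)M$, a contradiction. So the idle ports carry at most a fraction $2ne^{-\theta\eta_1M}\le\eps/4$ of $\Psi_1$. By \eqref{eq:increments}, the weighted average is at most $-\eps/2$.

\emph{Case 2: $\Psi_2<\Psi_1$.} Then $2M-m\le V_1+\kappa M/4$, so $m\ge(1-\eta_0/2)M$. The normalized summands of $\Psi_2$ are products of row weights $\pi_i\propto e^{2\theta x_i}$ and column weights $\pi_j\propto e^{2\theta y_j}$, each family summing to one.

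Call a port heavy if its backlog is at least $(1-\eta_0)M$. The largest backlog on each side is at least $m$, so a port that is not heavy has weight at most $e^{-\theta\eta_0M}$. By \eqref{eq:heavy}, a heavy idle port has a blocking set of size more than $2n/3$. All members of that set have at least its weight, so its weight is at most $3/(2n)$. Since $4n/3>n+1$, Lemma~\ref{lem:block}(iii) shows that heavy idle ports occur on one side only. Therefore
\[
\sum_v\pi_v\iota_v\le\frac{3I}{2n}+2ne^{-\theta\eta_0M}.
\]
By \eqref{eq:increments} and $\eta_1\le\eta_0$, the weighted average is at most
\[
-\eps+2\sum_v\pi_v\iota_v-\frac{3I}n+\frac3{\gamma n}\le-\frac\eps2 .
\]

\emph{Conclusion.} At time $t+1$, the value of $\Psi$ is at most that of whichever $\Psi_k$ was smaller at time $t$. So $\Psi$ has nonpositive drift when $t<\sigma$ and $M_t\ge\Delta/4$. If $M_t<\Delta/4$, the conditional mean of its next value is at most $C\Psi_1\le Cne^{\theta\Delta/2}$. The initial value is at most $2n$. Lemma~\ref{lem:scalar}(a) and $\Psi\ge e^{\theta M}$ now give
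\[
\Pbb(\sigma\le T,\ M_\sigma>\Delta)\le\big(2n+CnTe^{\theta\Delta/2}\big)e^{-\theta\Delta}\le\frac\delta2
\]
for large $C_1$, because $\theta\Delta=c_0C_1L$. Together with \eqref{eq:sigma}, this shows that $\sigma>T$ with probability at least $1-\delta$. On that event, $M_t\le\Delta$ for all $t\le T$.
\end{proof}

\end{document}
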